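\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage[margin=2.9cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Polynomial solutions of Abel and Riccati equations]{The number of polynomial solutions\\ of generalized Abel and Riccati equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study real or complex differential equations $a(x)\dot y=b_0(x)+b_1(x)y+\dots+b_n(x)y^n$ with polynomial coefficients. For $n=2$, Gasull, Torregrosa and Zhang showed that the maximum number of polynomial solutions grows linearly with the degree of the coefficients. We prove that for every $n\ge3$ there are at most $4(n-1)$ polynomial solutions, and even at most $4(n-1)$ rational solutions, whatever the coefficients are. For Abel equations, $n=3$, we show that the maximum is exactly eight. The same results hold for trigonometric polynomials. For $n=2$ we give sharp bounds that depend only on the number of distinct zeros of $a$.

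The proof for $n\ge3$ combines a local study of the contacts between solutions with Bogomolov's lemma on logarithmic one-forms.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The differential equations
\begin{equation}\label{e1}
a(x)\dot y=b_0(x)+b_1(x)y+\dots+b_n(x)y^n,\qquad a\,b_n\not\equiv0,
\end{equation}
where $a,b_0,\dots,b_n$ are real or complex polynomials and $\dot y=dy/dx$, are called Riccati equations when $n=2$, Abel equations when $n=3$, and generalized Abel equations for arbitrary $n\ge3$. How many polynomial solutions can they have?

For constant $a$, Gin\'e, Grau and Llibre \cite{GGL} showed that the answer is $n$. When $a$ has zeros, different solutions can cross, and there can be more of them. Gasull, Torregrosa and Zhang \cite{GTZ} solved the case $n=2$: if the coefficients have degree at most $\eta\ge1$, the maximum number of polynomial solutions is $\eta+1$. For real trigonometric polynomials of degree at most $\eta\ge2$ they found the maximum $2\eta$. Their starting point, the constancy of the cross ratio of four solutions, is not available for $n\ge3$.

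The results we know for $n\ge3$ either concern special families or depend on the coefficients. Cima, Gasull and Ma\~nosas \cite{CGM} proved that for the Bernoulli equations $a\dot y=b_1y+b_ny^n$ the maximum number of polynomial solutions is $7$ if $n=3$ and $2n-1$ if $n\ge4$. They also obtained the bound $7$ for a class of integrable Abel equations; see \cite{LV,V} for the equivariant case and its trigonometric version. Calder\'on and Ojeda \cite{CO} proved that, for $a\equiv1$ and $b_0\equiv0$, there are at most $n-1$ nonconstant rational solutions under simplicity and nonresonance conditions at infinity. Other bounds for rational solutions and rational limit cycles of Abel equations with $a\equiv1$ and $b_0\equiv0$ appear in \cite{BCFO,BCO,Ca}. For $a\equiv1$ and arbitrary $b_i$, the number of rational solutions is known to be at most
\begin{equation}\label{eG}
1+(n-1)\big(Z(b_n)^2-Z(b_n)+1\big),
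\end{equation}
where $Z(f)$ denotes the number of distinct complex zeros of $f$. Gundersen \cite[Question 6.3]{Gu} asks whether \eqref{eG} can be improved when $Z(b_n)\ge2$.

Our main result needs no hypothesis on the coefficients. It shows that the growth with $\eta$ found in \cite{GTZ} occurs only for $n=2$.

\begin{theorem}\label{t1}
For $n\ge3$, equation \eqref{e1} has at most $4(n-1)$ solutions in $\C(x)$, and hence at most $4(n-1)$ polynomial solutions. For $n=3$ this bound is sharp: there is a real Abel equation \eqref{e1} with eight real polynomial solutions.
\end{theorem}

In particular, the bound $7$ of \cite{CGM,LV} does not extend to all Abel equations. For $n\ge4$ we do not determine the exact maximum. The equation $(x^n-x)\dot y=y^n-y$ has the solutions $0$, $\zeta$ and $\zeta x$, with $\zeta^{n-1}=1$. So over $\C$ the maximum lies between $2n-1$ and $4n-4$, and our bound is within a factor two of it.

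Theorem~\ref{t1} also applies to the equations
\begin{equation}\label{e1T}
A(\theta)Y'=B_0(\theta)+B_1(\theta)Y+\dots+B_n(\theta)Y^n,\qquad A\,B_n\not\equiv0,
\end{equation}
whose coefficients are real or complex trigonometric polynomials, and to meromorphic solutions.

\begin{corollary}\label{c2}
Let $n\ge3$.
\begin{itemize}
\item[$(i)$] Equation \eqref{e1T} has at most $4(n-1)$ solutions that are quotients of trigonometric polynomials. For $n=3$ there is a real equation with eight real trigonometric polynomial solutions.
\item[$(ii)$] Equation \eqref{e1} has at most $4(n-1)$ solutions meromorphic in $\C$. For $n=3$ there is a complex equation with $a\equiv1$ and eight such solutions.
\end{itemize}
\end{corollary}

Statement $(ii)$ improves \eqref{eG} whenever $Z(b_n)\ge3$.

For $n=2$ there is no uniform bound, but the degrees of the $b_i$ still play no role. For a trigonometric polynomial $A$, let $Z(A)$ be its number of distinct zeros in $\C/2\pi\mathbb Z$.

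\begin{theorem}\label{t3}
Let $n=2$. Equation \eqref{e1} has at most $\max\{2,Z(a)+1\}$ polynomial solutions, and equation \eqref{e1T} has at most $Z(A)+2$ trigonometric polynomial solutions. Over $\C$, these bounds are attained for every $a$ and every $A$.
\end{theorem}

The first bound contains that of \cite[Theorem 1]{GTZ}. The second gives the maximum $2\eta+2$ for complex trigonometric Riccati equations of degree $\eta$, a case not treated in \cite{GTZ}.

To prove Theorem~\ref{t1} we compare two global inequalities. The first comes from the fact that a rational one-form on $\PP^1$ has two more poles than zeros. It forces the equation to have many singularities. The second is obtained by separating the graphs of the solutions with blow-ups and applying Bogomolov's lemma. It restricts the contacts between solutions at these singularities. A local computation shows that the two inequalities are incompatible for $4n-3$ solutions. The idea of applying Bogomolov's lemma to invariant divisors is due to Brunella and Mendes \cite{BM}, who used it for the Poincar\'e problem.

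Section~\ref{s2} contains the proofs of Theorem~\ref{t1} and Corollary~\ref{c2}, and Section~\ref{s3} that of Theorem~\ref{t3}.

\section{Generalized Abel equations}\label{s2}

We begin with notation and five lemmas. Then we prove the upper bound (Proposition~\ref{pr:upper}) and construct the example with eight solutions (Proposition~\ref{pr:example}).

Write the equation as
\begin{equation}\label{e2}
\dot y=P(x,y)=\sum_{l=0}^nf_l(x)y^l,\qquad f_l\in\C(x),\quad f_n\not\equiv0,\quad n\ge3,
\end{equation}
and fix $N>n$ distinct solutions $y_1,\dots,y_N\in\C(x)$. Replacing $y$ by $y-y_1$, we assume that $y_1=0$. At a point $p\in\PP^1$ we use the local coordinate $t=x-p$, or $t=1/x$ if $p=\infty$. Set
\[
s_p=\min_{2\le i\le N}\ord_py_i,\qquad d=-\sum_{p\in\PP^1}s_p .
\]
The functions $u_i=t^{-s_p}y_i$ are holomorphic at $p$, and their values at $p$ are not all equal.

A \emph{cluster} at $p$ of \emph{depth} $j\ge0$ is a pair $C=(j,I)$, where $I\subset\{1,\dots,N\}$ is an equivalence class, with at least two elements, of the relation $u_i\equiv u_{i'}\pmod{t^j}$. We write $i\in C$ for $i\in I$, and put
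\[
m_C=|I|,\qquad M_C=m_C-1.
\]
The clusters at $p$ form a finite tree. There is one cluster of depth $0$, the \emph{initial} one. A cluster of depth $j\ge1$ is a \emph{child} of the cluster of depth $j-1$ that contains its indices. We denote this \emph{parent} by $C^+$. The symbol $\sum_C$, without further indication, denotes a sum over all clusters of \emph{positive} depth at all points of $\PP^1$.

Given a cluster $C$ of depth $j$, choose $i\in C$ and make the change of variable
\begin{equation}\label{ew}
y=y_i+t^{s_p+j}w .
\end{equation}
Equation \eqref{e2} becomes
\begin{equation}\label{eC}
\frac{dw}{dt}=P_C(t,w)=\sum_{l=1}^nc_l(t)w^l,
\end{equation}
with $c_l$ meromorphic at $t=0$. Each $i'\in C$ gives a holomorphic solution $w_{i'}(t)$ of \eqref{eC}. Let $\rho_C$ be the least integer $\rho\ge0$ such that all the $t^\rho c_l$ are holomorphic. If $\rho_C\ge1$, define the nonzero polynomial
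\[
R_C(w)=\big(t^{\rho_C}P_C(t,w)\big)\big|_{t=0}.
\]
Another choice of $i$ translates $w$ by a holomorphic function. This preserves $\rho_C$ and only translates the variable of $R_C$. Finally, put $V_C=\max\{\rho_C-1,0\}$ and, when $C$ has positive depth,
\[
\delta_C=\rho_{C^+}-\rho_C,\qquad \Delta_C=V_{C^+}-V_C .
\]
For the initial cluster at $p$ we write $\rho_p$ and $V_p$. These numbers vanish for all but finitely many $p$.

\begin{lemma}\label{l1}
The following relations hold:
\[
\sum_Cm_C(m_C-1)=N(N-1)d,\qquad\qquad \sum_p\rho_p\ge(n-1)d+2 .
\]
\end{lemma}

\begin{proof}
For $i\ne i'$, the number of clusters of positive depth at $p$ containing both indices is $\ord_p(y_i-y_{i'})-s_p$. The sum of these numbers over $p$ is $d$. Adding over the ordered pairs $(i,i')$ gives the equality.

For the initial cluster at $p$ we have $c_n\,dt=t^{(n-1)s_p}f_n\,dx$. Hence $\rho_p\ge-(n-1)s_p-\ord_p(f_n\,dx)$. The inequality follows because $\sum_p\ord_p(f_n\,dx)=-2$.
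\end{proof}

Suppose that $\rho_C\ge1$. Multiplying \eqref{eC} by $t^{\rho_C}$ we see that $w_{i}(0)$ is a root of $R_C$ for every $i\in C$. The children of $C$ correspond to the roots obtained in this way from at least two indices. We call the other roots of $R_C$ \emph{free}. For a child $C'$, let $k_{C'}$ be the multiplicity of the corresponding root. For an initial cluster we set $k_C=n$.

\begin{lemma}\label{l2}
Let $C'$ be a child of $C$. Then $\rho_C\ge1$ and the following statements hold.
\begin{itemize}
\item[$(i)$] If $\rho_C=1$, then $k_{C'}=1$, and the derivative of $R_C$ at the corresponding root is a positive integer.
\item[$(ii)$] If $\rho_C\ge2$, then $k_{C'}\ge2$ and $\delta_{C'}\le k_{C'}-1$.
\item[$(iii)$] In both cases $\rho_{C'}\le\rho_C$, and $\deg R_{C'}\le k_{C'}$ whenever $\rho_{C'}\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\rho=\rho_C$ and take $i\in C'$ in \eqref{ew}. A second index of $C'$ gives a solution $w(t)\not\equiv0$ of \eqref{eC} with a zero of order $\nu\ge1$ at $t=0$. Then
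\[
\frac\nu t+O(1)=\frac1w\frac{dw}{dt}=c_1+\sum_{l\ge2}c_lw^{l-1}.
\]
Thus $\rho\ge1$. Multiplying by $t^\rho$ and setting $t=0$, we get $R_C'(0)=\nu$ if $\rho=1$, and $R_C'(0)=0$ if $\rho\ge2$. This proves $(i)$ and the first part of $(ii)$.

Replacing $w$ by $tw$ in \eqref{eC} gives
\[
P_{C'}(t,w)=\Big(c_1-\frac1t\Big)w+\sum_{l\ge2}t^{l-1}c_lw^l ,
\]
so $\rho_{C'}\le\rho$. If $\rho=1$, only the linear term can have a pole, and $(iii)$ follows. If $\rho\ge2$, put $k=k_{C'}\ge2$. The coefficient of $w^k$ in $P_{C'}$ has order exactly $k-1-\rho$, and the coefficients of higher powers have larger order. Hence $\rho_{C'}\ge\rho-k+1$, and $\deg R_{C'}\le k$ if $\rho_{C'}\ge1$.
\end{proof}

The next lemma uses the logarithmic form of Bogomolov's lemma, also known as the Bogomolov--Sommese vanishing theorem; see \cite[Corollary 6.9]{EV}. We need the following case.

\smallskip

\emph{Let $X$ be a smooth complex projective surface, $D$ a reduced simple normal crossing divisor and $L$ a divisor on $X$. If there is a nonzero morphism $\mathcal O_X(L)\to\Omega_X^1(\log D)$, then $L$ has Iitaka dimension at most one.}

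\begin{lemma}\label{l3}
The following inequality holds:
\[
\sum_C(M_C-\Delta_C)^2\ \ge\ (N-n)(N+n-2)\,d-2(N-n)\sum_pV_p .
\]
\end{lemma}

\begin{proof}
We construct $X$, $D$ and $L$ so that the statement reads $L^2\le0$.

\medskip

\noindent$\bullet$ [\emph{The surface}]: Let $X_0\to\PP^1$ be the $\PP^1$-bundle with function field $\C(x,y)$ whose fibre coordinate near each $p$ is $u=t^{-s_p}y$. Let $F$ be the class of a fibre, $\Gamma_i$ the section $u=u_i$, and $\Gamma_\infty$ the section $u=\infty$. The divisor of the function $y$ shows that $\Gamma_1\sim\Gamma_\infty+dF$. Since $\Gamma_\infty$ is disjoint from all the $\Gamma_i$, we get $\Gamma_\infty^2=-d$.

To each cluster $C$ we attach a curve $E_C$, given by $t=0$ in the coordinates $(t,w)$ of \eqref{ew}. For the initial cluster at $p$ it is the fibre over $p$. Proceeding by increasing depth, for each child $C'$ of $C$ we blow up the point of $E_C$ common to the $\Gamma_i$ with $i\in C'$, and call $E_{C'}$ the exceptional curve. Let $X$ be the resulting surface. We keep the same names for strict transforms.

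Each centre lies on exactly one component of its fibre, and not on $\Gamma_\infty$. Hence the fibre over $p$ is the reduced sum of the $E_C$ with $C$ at $p$. Likewise, for $C$ of positive depth, the total transform $\widehat E_C$ of the exceptional curve is the reduced sum of $E_C$ and the curves of all the descendants of $C$. As usual, $\widehat E_C^2=-1$, and the $\widehat E_C$ are orthogonal to each other, to $F$ and to $\Gamma_\infty$.

In $X$ the sections $\Gamma_1,\dots,\Gamma_N$ are pairwise disjoint. Let $D$ be their sum plus the fibres over the points with $\rho_p\ge1$. It is a simple normal crossing divisor. By Lemma~\ref{l2} it contains all the exceptional curves.

\medskip

\noindent$\bullet$ [\emph{The divisor $L$}]: Regard
\[
\omega=\frac{dy-P(x,y)\,dx}{(y-y_1)\cdots(y-y_N)}
\]
as a rational section of the locally free sheaf $\Omega^1_X(\log D)$. Let $L$ be the divisor whose coefficient along each irreducible curve is the order of this section along that curve. Then $f\mapsto f\omega$ is a nonzero morphism $\mathcal O_X(L)\to\Omega_X^1(\log D)$.

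The numerator of $\omega$ equals $d(y-y_i)-(P(x,y)-P(x,y_i))\,dx$. So $\omega$ has a logarithmic pole with nonzero residue along $\Gamma_i$, and its order there is $0$. With $z=1/y$,
\[
\omega=-z^{N-n}\,\frac{z^{n-2}dz+z^nP(x,1/z)\,dx}{(1-y_1z)\cdots(1-y_Nz)},
\]
so the order along $\Gamma_\infty$ is $N-n$. Along any other curve not contained in a fibre the order is $0$.

Now let $C_0,C_1,\dots,C_j=C$ be the chain of clusters at $p$ going from the initial one to $C$. In the coordinates \eqref{ew} the numerator of $\omega$ is
\[
t^{s_p+j}\Big(dw-tP_C(t,w)\frac{dt}t\Big).
\]
Its order along $E_C$ is $s_p+j-V_C$. This also holds if $E_C$ is not in $D$, since then $\rho_C=0$. The order of the denominator is
\[
Ns_p+\sum_{i'=1}^N\min\{j,\ord_p(u_{i'}-u_i)\}=Ns_p+\sum_{l=1}^jm_{C_l}.
\]
As $V_C=V_p-\sum_{l=1}^j\Delta_{C_l}$, the order of $\omega$ along $E_C$ is
\[
-(N-1)s_p-V_p-\sum_{l=1}^j(M_{C_l}-\Delta_{C_l}).
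\]
Therefore
\[
L\sim(N-n)\Gamma_\infty+\Big((N-1)d-\sum_pV_p\Big)F-\sum_C(M_C-\Delta_C)\widehat E_C ,
\]
and
\[
L^2=(N-n)(N+n-2)\,d-2(N-n)\sum_pV_p-\sum_C(M_C-\Delta_C)^2 .
\]

\medskip

\noindent$\bullet$ [\emph{The sign of $L^2$}]: The class $F$ is nef and $L\cdot F=N-n>0$. Hence $h^2(mL)=h^0(K_X-mL)=0$ for large $m$, and the Riemann--Roch theorem gives $h^0(mL)\ge m^2L^2/2+O(m)$. If $L^2$ were positive, $L$ would have Iitaka dimension two, contrary to Bogomolov's lemma.
\end{proof}

The rest of the argument for the upper bound is elementary. Fix a point $p$ with $\rho_p\ge1$. For each integer $h$ with $1\le h\le\rho_p$, let $\mathcal C_h$ be the set of clusters $C$ of positive depth at $p$ such that
\[
\rho_C<h\le\rho_{C^+}.
\]
Every $C\in\mathcal C_h$ has $\delta_C\ge1$. Put
\[
q_h=|\mathcal C_h|,\qquad\varepsilon_h=n-\sum_{C\in\mathcal C_h}k_C .
\]

\begin{lemma}\label{l4}
For $1\le h\le\rho_p$ we have
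\[
\varepsilon_h\ge0,\qquad \sum_{C\in\mathcal C_h}m_C\ge N-\varepsilon_h,\qquad q_h\ge1,\qquad q_h+\varepsilon_h\ge2 .
\]
Moreover, if $\varepsilon_1=0$, then $k_C\ge2$ for all $C\in\mathcal C_1$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of clusters at $p$ with $\rho_C\ge h$. By Lemma~\ref{l2}$(iii)$ it is a subtree containing the initial cluster. The set $\mathcal C_h$ consists of the children of members of $\mathcal T$ that are not in $\mathcal T$. For $C\in\mathcal T$, let $\phi_C$ be the number of free roots of $R_C$, counted with multiplicity. Then $\deg R_C$ equals $\phi_C$ plus the sum of $k_{C'}$ over the children of $C$. Adding over $\mathcal T$ gives
\begin{equation}\label{eeps}
\varepsilon_h=\sum_{C\in\mathcal T}\big((k_C-\deg R_C)+\phi_C\big).
\end{equation}
Here $k_C\ge\deg R_C$ by Lemma~\ref{l2}$(iii)$. So $\varepsilon_h$ is at least the total number of free roots.

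Given an index $i$, let $C$ be the deepest member of $\mathcal T$ containing it. Either $i$ belongs to a child of $C$, which is then in $\mathcal C_h$, or $w_i(0)$ is a free root of $R_C$, obtained from no other index. Hence $N\le\sum_{\mathcal C_h}m_C+\varepsilon_h$. Since $N>n$, this also gives $q_h\ge1$.

The polynomial of the initial cluster has at least two distinct roots, and every $R_C$ with $C\in\mathcal T$ has at least one. Descending the tree from two such roots, we end each time at a free root or at a member of $\mathcal C_h$. Thus $q_h+\varepsilon_h\ge2$.

Finally, suppose that $\varepsilon_1=0$ and that some member of $\mathcal C_1$ has $k_C=1$. By Lemma~\ref{l2} its parent has $\rho_{C^+}=1$. Among the clusters at $p$ with $\rho=1$, take one, $C_*$, of least depth. It is initial or its parent has $\rho\ge2$, so $k_{C_*}\ge2$. By \eqref{eeps}, the polynomial $R=R_{C_*}$ has degree $k_{C_*}\ge2$ and no free roots. By Lemma~\ref{l2}$(i)$, all its roots $w$ are simple and satisfy $R'(w)>0$. But the residue theorem for $dw/R(w)$ gives $\sum_{R(w)=0}1/R'(w)=0$, a contradiction.
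\end{proof}

We now choose the constants with which Lemmas~\ref{l1} and \ref{l3} will be combined. Set
\[
\kappa=n-1,\qquad\gamma=\frac{n-3}{2n}\in\Big[0,\frac12\Big),\qquad Q(M)=\gamma M^2+(1+\gamma)M,
\]
and
\begin{equation}\label{elambda}
\lambda=(12\gamma+3)\kappa=(16\gamma+1)\kappa+4(1+\gamma).
\end{equation}
The two expressions agree because $2n\gamma=n-3$. For a cluster with $\delta_C\ge1$ define
\[
g_C=\frac{Q(M_C)}{\delta_C}+2M_C-\delta_C,\qquad r_C=\frac{Q(M_C)}{\delta_C}+\delta_C-1 .
\]

\begin{lemma}\label{l5}
Assume that $N=4\kappa+1$. Then
\begin{itemize}
\item[$(i)$] $\sum_{C\in\mathcal C_h}g_C\ge6\kappa+\lambda$ for $2\le h\le\rho_p$;
\item[$(ii)$] $\sum_{C\in\mathcal C_1}r_C\ge\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
For the value of $h$ under consideration put $J=q_h+\varepsilon_h-1$. Lemma~\ref{l4} gives
\begin{equation}\label{esums}
J\ge1,\qquad\sum_{C\in\mathcal C_h}M_C\ge4\kappa-J,\qquad\sum_{C\in\mathcal C_h}(k_C-1)=\kappa-J .
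\end{equation}

\noindent$(i)$ By Lemma~\ref{l2}$(ii)$, every $C\in\mathcal C_h$ satisfies $1\le\delta_C\le k_C-1\le\kappa-J$. In particular $\kappa-J\ge1$. From $(M_C-4\delta_C)^2\ge0$ we get $M_C^2/\delta_C\ge8M_C-16\delta_C$, and so
\[
g_C\ge(8\gamma+2)M_C-(16\gamma+1)(k_C-1)+(1+\gamma)\frac{M_C}{\kappa-J}.
\]
Adding, and using \eqref{esums} and \eqref{elambda},
\begin{align*}
\sum_{C\in\mathcal C_h}g_C&\ge(8\gamma+2)(4\kappa-J)-(16\gamma+1)(\kappa-J)+(1+\gamma)\frac{4\kappa-J}{\kappa-J}\\
&=6\kappa+\lambda+J\Big(8\gamma-1+\frac{3(1+\gamma)}{\kappa-J}\Big).
\end{align*}
The last parenthesis is positive. Indeed, $\gamma\ge1/8$ if $n\ge4$, while $\gamma=0$ and $\kappa-J=1$ if $n=3$.

\medskip

\noindent$(ii)$ We compare $r_C$ with
\[
\ell_C=(6\gamma+1)M_C-(12\gamma+1)(k_C-1)-6\gamma .
\]
By \eqref{esums} and \eqref{elambda},
\begin{equation}\label{eell}
\sum_{C\in\mathcal C_1}\ell_C\ge(12\gamma+3)\kappa+6\gamma(J-q_1)=\lambda+6\gamma(\varepsilon_1-1).
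\end{equation}

\noindent$\bullet$ [\emph{Case $k_C=1$}]: By Lemma~\ref{l2}, $\rho_{C^+}=1$ and so $\delta_C=1$. Since $M_C$ is an integer,
\[
r_C-\ell_C=\gamma(M_C-2)(M_C-3)\ge0 .
\]

\noindent$\bullet$ [\emph{Case $k_C\ge2$}]: We claim that $r_C\ge\ell_C+3\gamma$. By Lemma~\ref{l2} and \eqref{esums}, $1\le\delta_C\le k_C-1\le n-2$. With $\mu=M_C/\delta_C$, it follows that $r_C-\ell_C-3\gamma\ge\Phi(\delta_C)$, where
\[
\Phi(\delta)=\delta\big(\gamma(\mu^2-6\mu+12)+2-\mu\big)+(1+\gamma)\mu-1+3\gamma .
\]
For fixed $\mu$ the function $\Phi$ is affine, so it is enough to check its sign at $\delta=1$ and $\delta=n-2$. First,
\[
\Phi(1)=1+\gamma(\mu^2-5\mu+15)>0 .
\]
Next, using $n-3=2n\gamma$,
\[
\Phi(n-2)=1+\gamma\big((n-2)(\mu-4)^2-3(\mu-4)-1\big)\ge1-\gamma-\frac{9\gamma}{4(n-2)} .
\]
This is positive because $\gamma<1/2$ and $\gamma/(n-2)<1/(2n)\le1/6$. The claim is proved.

\medskip

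If $\varepsilon_1\ge1$, the statement follows from \eqref{eell} and $r_C\ge\ell_C$. If $\varepsilon_1=0$, Lemma~\ref{l4} shows that $\mathcal C_1$ has at least two members, all with $k_C\ge2$. Then $\sum r_C\ge\sum\ell_C+6\gamma\ge\lambda$.
\end{proof}

\begin{proposition}\label{pr:upper}
Equation \eqref{e2} has at most $4(n-1)$ solutions in $\C(x)$.
\end{proposition}

\begin{proof}
Otherwise, choose exactly $N=4\kappa+1$ of them. For a cluster of positive depth define
\[
W_C=(1+\gamma)m_C(m_C-1)-(M_C-\Delta_C)^2=Q(M_C)+2M_C\Delta_C-\Delta_C^2 .
\]
We have $N-n=3\kappa$, $N+n-2=5\kappa$ and, by \eqref{elambda}, $(1+\gamma)N(N-1)=15\kappa^2+\lambda\kappa$. So Lemmas~\ref{l1} and \ref{l3} give
\begin{equation}\label{eglobal}
\sum_CW_C\le\lambda\kappa d+6\kappa\sum_pV_p\le\sum_p(\lambda\rho_p+6\kappa V_p)-2\lambda .
\end{equation}

We now bound the same sum from below, point by point. If $\rho_p=0$, there are no clusters of positive depth at $p$. Let $\rho_p\ge1$. For a cluster $C$ of positive depth at $p$ there are three possibilities.
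\begin{itemize}
\item[$(a)$] $\delta_C=0$. Then $C$ lies in no $\mathcal C_h$, $\Delta_C=0$, and $W_C=Q(M_C)\ge0$.
\item[$(b)$] $\delta_C\ge1$ and $\rho_C\ge1$. Then $C$ lies in exactly $\delta_C$ of the sets $\mathcal C_h$, all with $h\ge2$. Here $\Delta_C=\delta_C$ and $W_C=\delta_Cg_C$.
\item[$(c)$] $\delta_C\ge1$ and $\rho_C=0$. Then $C$ lies in $\mathcal C_1$ and in exactly $\delta_C-1$ of the sets $\mathcal C_h$ with $h\ge2$. Here $\Delta_C=\delta_C-1$ and $W_C=r_C+(\delta_C-1)g_C$.
\end{itemize}
By Lemma~\ref{l5}, the contribution of $p$ to $\sum_CW_C$ is therefore at least
\[
\sum_{C\in\mathcal C_1}r_C+\sum_{h=2}^{\rho_p}\sum_{C\in\mathcal C_h}g_C\ge\lambda+(\rho_p-1)(6\kappa+\lambda)=\lambda\rho_p+6\kappa V_p .
\]
Adding over $p$ contradicts \eqref{eglobal}, because $\lambda>0$.
\end{proof}

\begin{proposition}\label{pr:example}
Let $\tau(\theta)=\frac54\cos2\theta$. The Abel equation
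\begin{equation}\label{eex}
3\tau\,y'=-\tau'\big(5y+(\tau^2+35)y^2+2(\tau^2-1)(\tau^2-25)y^3\big)
\end{equation}
has eight distinct solutions in $\R(\cos\theta,\sin\theta)$.
\end{proposition}

\begin{proof}
Consider the auxiliary equation
\begin{equation}\label{eaux}
U\,\frac{dv}{d\tau}=2(v^2-4),\qquad\text{where}\quad U=3\tau v-\tau^2-5 .
\end{equation}
It has the solutions $v=\pm2$, for which $U=-(\tau\mp1)(\tau\mp5)$, and $v=\tau+1/\tau$, for which $U=2(\tau^2-1)$. If $\xi^2+\xi-1=\tau$, then $v=\xi^2-2$ is also a solution, since
\[
U=\xi(2\xi+1)(\xi^2-4),\qquad\frac{dv}{d\tau}=\frac{2\xi}{2\xi+1},\qquad v^2-4=\xi^2(\xi^2-4).
\]
Both $U$ and \eqref{eaux} are invariant under $(\tau,v)\mapsto(-\tau,-v)$. Hence $v=2-\xi^2$ is a solution when $\xi^2+\xi-1=-\tau$.

For $\tau=\frac54\cos2\theta$, the roots of these two quadratic equations are $\xi=\frac12(-1\pm\sqrt{10}\cos\theta)$ and $\xi=\frac12(-1\pm\sqrt{10}\sin\theta)$, respectively. We obtain the seven distinct solutions
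\[
v=\pm2,\qquad v=\tau+\frac1\tau,\qquad v=\tau-\frac12\pm\frac{\sqrt{10}}2\cos\theta,\qquad v=\tau+\frac12\pm\frac{\sqrt{10}}2\sin\theta .
\]
They give seven distinct nonzero real trigonometric polynomials $U_1,\dots,U_7$. Substituting $v=(U+\tau^2+5)/(3\tau)$ in \eqref{eaux} yields
\[
3\tau\,U\frac{dU}{d\tau}=5U^2+(\tau^2+35)U+2(\tau^2-1)(\tau^2-25).
\]
Therefore $1/U_1,\dots,1/U_7$ solve \eqref{eex}. The eighth solution is $y=0$.
\end{proof}

Equation \eqref{eaux} was obtained by putting $v=\zeta+1/\zeta$ on the level curves of the function $G=\zeta^3(\zeta-\tau)^2/(1-\tau\zeta)^2$. As a function of $v$, $G+1/G$ is a rational map of degree five with three fixed critical values and one moving simple critical point. Families of this kind are known from the construction of algebraic solutions of the sixth Painlev\'e equation, see \cite{Ki}.

\begin{proof}[Proof of Theorem~\ref{t1}]
The upper bound is Proposition~\ref{pr:upper}. With $x=\tan(\theta/2)$, equation \eqref{eex} becomes an equation \eqref{e2} with $n=3$, coefficients in $\R(x)$ and eight solutions in $\R(x)$. Let $H\in\R[x]$ be a common denominator of these solutions. Taking $Hy$ as the new unknown and clearing the denominators of the coefficients, we get a real equation \eqref{e1} with $n=3$ and eight real polynomial solutions.
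\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
$(i)$ The substitution $x=e^{\mathbf i\theta}$, where $\mathbf i=\sqrt{-1}$, transforms \eqref{e1T} into an equation \eqref{e2}, and quotients of trigonometric polynomials into rational functions. So Proposition~\ref{pr:upper} applies. For the example, take $Y=U_1\cdots U_7\,y$ in \eqref{eex} and clear denominators.

\medskip

\noindent$(ii)$ Malmquist's theorem \cite{Ma} says that if $\dot y=R(x,y)$, with $R$ rational, has a transcendental solution meromorphic in $\C$, then $R$ is a polynomial of degree at most two in $y$. Thus for $n\ge3$ all meromorphic solutions are rational, and the bound follows.

Now take an equation \eqref{e2} with $n=3$ and eight rational solutions $y_1=0,y_2,\dots,y_8$. Let $S$ be the finite set of points $p\in\C$ with $s_p\ne0$ or $\rho_p\ge1$. At each $p\in S$ there is a cluster $C$ with $\rho_C=0$: the initial one if $\rho_p=0$, and otherwise any member of $\mathcal C_1$, which is nonempty by Lemma~\ref{l4}. Let $j_p$ be its depth and $i_p$ one of its indices. Put $H=\prod_{p\in S}(x-p)^{s_p+j_p}$, and let $f$ be the sum over $p\in S$ of the principal parts of $y_{i_p}/H$ at $p$.

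Near any $p\in\C$, the new unknown $y/H-f$ has the form $\alpha w+\beta$, with $\alpha,\beta$ holomorphic and $\alpha(p)\ne0$. Here $w$ is the variable \eqref{ew} of the chosen cluster if $p\in S$, and of the initial cluster otherwise. So the rational coefficients of the transformed equation have no poles in $\C$. It is an Abel equation \eqref{e1} with $a\equiv1$ and eight rational solutions.
\end{proof}

\section{Riccati equations}\label{s3}

As in \cite{GTZ}, we start from the constancy of the cross ratio. Instead of studying divisibility, we count the values omitted by a rational function.

\begin{lemma}\label{l6}
Let $S\subset\PP^1$ be a finite set containing $\infty$. Let $f_0,f_1,f_2$ be rational functions with no poles outside $S$, and $f_2\not\equiv0$. Then $\dot y=f_0+f_1y+f_2y^2$ has at most $\max\{2,|S|\}$ rational solutions with no poles outside $S$.
\end{lemma}

\begin{proof}
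Let $y_1,\dots,y_N$ be distinct such solutions, with $N\ge3$. By uniqueness for the Cauchy problem, their differences do not vanish outside $S$. For $i\ge3$ the function $\varphi_i=(y_i-y_1)/(y_i-y_2)$ therefore omits $0$, $1$ and $\infty$ outside $S$. It satisfies
\[
\dot\varphi_i=f_2(y_1-y_2)\varphi_i .
\]
Hence $\varphi_3$ is nonconstant, and $\varphi_3=c_i\varphi_i$ with distinct nonzero constants $c_3,\dots,c_N$. Outside $S$ the function $\varphi_3$ omits the $N$ values $0,\infty,c_3,\dots,c_N$. Since it maps $\PP^1$ onto $\PP^1$, we conclude that $N\le|S|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
For \eqref{e1}, apply Lemma~\ref{l6} with $S$ formed by $\infty$ and the zeros of $a$. For \eqref{e1T}, put $x=e^{\mathbf i\theta}$, so that trigonometric polynomials become Laurent polynomials. Then apply the lemma with $S$ formed by $0$, $\infty$ and the $Z(A)$ zeros of $A$ in $\C\setminus\{0\}$.

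It remains to give the examples. If $a$ is constant, $a\dot y=y^2-y$ has two constant solutions. Otherwise we use the equation $a\dot y=\dot ay+y^2$ of \cite{GTZ}. It has the $Z(a)+1$ polynomial solutions $0$ and $-a(x)/(x-c)$, where $a(c)=0$. Similarly, the equation
\[
AY'=(A'+\mathbf iA)Y+Y^2
\]
has the solutions $0$ and $-\mathbf iA(\theta)e^{\mathbf i\theta}/(e^{\mathbf i\theta}-c)$, with $c\in\C$. The latter is a trigonometric polynomial when $c=0$ and when $c=e^{\mathbf i\theta_0}$ with $A(\theta_0)=0$. This gives $Z(A)+2$ solutions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCFO} J.~L. Bravo, L.~A. Calder\'on, M. Fern\'andez and I. Ojeda, \emph{Rational solutions of Abel differential equations}, arXiv:2109.07853.

\bibitem{BCO} J.~L. Bravo, L.~A. Calder\'on and I. Ojeda, \emph{Rational limit cycles of Abel differential equations}, arXiv:2302.10743.

\bibitem{BM} M. Brunella and L.~G. Mendes, \emph{Bounding the degree of solutions to Pfaff equations}, Publ. Mat. \textbf{44} (2000), 593--604.

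\bibitem{Ca} L.~A. Calder\'on, \emph{Rational solutions and limit cycles of polynomial and trigonometric Abel equations}, Electron. J. Qual. Theory Differ. Equ. (2025), No.~18, 1--16.

\bibitem{CO} L.~A. Calder\'on and I. Ojeda, \emph{Sharp bounds on the number of rational solutions of generalized Abel equations}, arXiv:2605.10591.

\bibitem{CGM} A. Cima, A. Gasull and F. Ma\~nosas, \emph{On the number of polynomial solutions of Bernoulli and Abel polynomial differential equations}, J. Differential Equations \textbf{263} (2017), 7099--7122.

\bibitem{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, Basel, 1992.

\bibitem{GTZ} A. Gasull, J. Torregrosa and X. Zhang, \emph{The number of polynomial solutions of polynomial Riccati equations}, J. Differential Equations \textbf{261} (2016), 5071--5093.

\bibitem{GGL} J. Gin\'e, M. Grau and J. Llibre, \emph{On the polynomial limit cycles of polynomial differential equations}, Israel J. Math. \textbf{181} (2011), 461--475.

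\bibitem{Gu} G.~G. Gundersen, \emph{Questions on meromorphic functions and complex differential equations}, arXiv:1509.02225.

\bibitem{Ki} A.~V. Kitaev, \emph{Grothendieck's dessins d'enfants, their deformations, and algebraic solutions of the sixth Painlev\'e and Gauss hypergeometric equations}, St. Petersburg Math. J. \textbf{17} (2006), 169--206.

\bibitem{LV} J. Llibre and C. Valls, \emph{Polynomial solutions of equivariant polynomial Abel differential equations}, Adv. Nonlinear Stud. \textbf{18} (2018), 537--542.

\bibitem{Ma} J. Malmquist, \emph{Sur les fonctions \`a un nombre fini de branches d\'efinies par les \'equations diff\'erentielles du premier ordre}, Acta Math. \textbf{36} (1913), 297--343.

\bibitem{V} C. Valls, \emph{Trigonometric polynomial solutions of equivariant trigonometric polynomial Abel differential equations}, Electron. J. Differential Equations (2017), No.~261, 1--9.

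\end{thebibliography}

\end{document}
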